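\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent\textit{Proof:}}{\hfill$\Box$\medskip}

\newcommand{\access}{\ensuremath{\mathsf{access}}}
\newcommand{\rank}{\ensuremath{\mathsf{rank}}}
\newcommand{\select}{\ensuremath{\mathsf{select}}}
\newcommand{\Ho}{\mathcal{H}_0}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Optimal Redundancy for Compressed Sequence Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much space above the zero-order entropy is needed to answer
\access, \rank\ and \select\ on a sequence $s[1..n]$ over alphabet
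$[1..\sigma]$. The best known representations use
$n\Ho(s)+o(n)(\Ho(s)+1)$ bits. Let $w=\Theta(\lg n)$ be the word size, and let
$\RR_t(s)\le\Ho(s)$ be the part of the entropy due to characters of relative
frequency below $w^{-t}$. For any constant $c$ we obtain
$n\Ho(s)+O(n\RR_t(s)/t+n/\lg^c n)$ bits with query time $O(t)$, plus the
unavoidable cost of a predecessor search for \rank. We then prove that this
redundancy is optimal in the cell probe model for \emph{every} distribution of
character frequencies, up to constant factors in time and redundancy and the
additive term $n/\lg^c n$.

The previous lower bound, due to Golynski, decreases with the product of the
\access\ and \select\ times. Ours decreases only with their maximum, and it
holds for \access\ and \rank\ as well. It follows that multiary wavelet trees
are the fastest possible representation in $n\Ho(s)+O(n)$ bits, and that the
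known tradeoffs for storing a permutation and its inverse are optimal. We also
show that $n\Hk(s)+o(n)(\Hk(s)+1)$ bits do not suffice for \select\ in time
$O(\lg\lg\sigma)$, for any $k\ge2$.
\end{abstract}

\section{Introduction}

Compressed text indexes, labeled trees, binary relations and permutations are
commonly built on one primitive: a sequence $s[1..n]$ over alphabet
$[1..\sigma]$, stored so as to answer three queries.
\begin{description}
\item[$s.\access(i)$] is the character $s[i]$;
\item[$s.\rank_a(i)$] is the number of positions $j\le i$ with $s[j]=a$;
\item[$s.\select_a(j)$] is the least $i$ such that $s.\rank_a(i)=j$.
\end{description}
Let $n_a$ be the number of occurrences of $a$, let $\lambda_a=\lg(n/n_a)$, and
let $\Ho(s)=\frac1n\sum_a n_a\lambda_a$ be the zero-order entropy. The space
used beyond $n\Ho(s)$ bits is the \emph{redundancy}. Throughout,
$\sigma\le n$ and $\lg n\le w\le n$, where $w$ is the word size. Our upper
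bounds are for the RAM with $w=\Theta(\lg n)$. We abbreviate
\[
 h=1+\frac{\lg\sigma}{\lg w}\qquad\text{and}\qquad \rho=\lg(1+h).
\]

Table~\ref{tab:bounds} lists the known results. Multiary wavelet trees have
redundancy $o(n)$ but need time $O(h)$. Barbay, Claude, Gagie, Navarro and
Nekrich~\cite[Thm.~2]{BCGNN14} obtained time $O(\lg\lg\sigma)$ with redundancy
$o(n)(\Ho(s)+1)$, where the $o(n)$ stands for $O(n/\lg\lg\lg n)$. Belazzougui
and Navarro~\cite{BN15} kept a redundancy of the form $o(n)(\Ho(s)+1)$, reduced
the \rank\ time to the optimal $O(\rho)$, and made \access\ and \select\ nearly
constant. Three questions of Barbay et al.\ about the redundancy remained open.
Can $\Ho$ be replaced by the $k$-th order entropy $\Hk$? Can the term
$o(n\Ho(s))$ be dropped while the times stay loglogarithmic? Can the additive
$o(n)$ be lowered?

\begin{table}[t]
\caption{Previous and new bounds. Here $c$ is any constant, $u\le t$, and
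$w^u\le\sqrt n$. Our bounds are shown for $t=O(u\lg w/\lg(u\lg w))$, a range
that always includes $t=u$. The last row applies to \access\ together with
either one of the other two queries, for a small constant $\delta>0$.}
\label{tab:bounds}
\begin{center}\small
\begin{tabular}{l|cccc}
 & redundancy (bits) & \access & \rank & \select\\ \hline
\cite{GRR08,BN15} & $o(n)$ & $O(h)$ & $O(h)$ & $O(h)$\\
\cite{BCGNN14} & $o(n)(\Ho(s)+1)$ & $O(\lg\lg\sigma)$ & $O(\lg\lg\sigma)$ & $O(1)$\\
\cite{BCGNN14} & $o(n)(\Ho(s)+1)$ & $O(1)$ & $O(\lg\lg\sigma)$ & $O(\lg\lg\sigma)$\\
\cite{BN15} & $o(n)(\Ho(s)+1)$ & any $\omega(1)$ & $O(\rho)$ & $O(1)$\\
\cite{BN15} & $o(n)(\Ho(s)+1)$ & $O(1)$ & $O(\rho)$ & any $\omega(1)$\\ \hline
Thm.~\ref{thm:upper}$(i)$ & $O(n\RR_u(s)/t+n/\lg^c n)$ & $O(t)$ & $O(u+\rho)$ & $O(u)$\\
Thm.~\ref{thm:upper}$(ii)$ & $O(n\RR_u(s)/t+n/\lg^c n)$ & $O(u)$ & $O(t+\rho)$ & $O(t)$\\
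Cor.~\ref{cor:match} & $\Omega(n\RR_u(s)/t)-O(n/\lg^c n)$ &
 \multicolumn{3}{c}{one query $\le\delta u$, the other $\le\delta t$}
\end{tabular}
\end{center}
\end{table}

We find the optimal redundancy. Call a character \emph{$u$-rare} if
$n_a<n/w^u$, and define the \emph{rare entropy}
\[
 \RR_u(s)~=~\frac1n\sum_{a\ u\text{-rare}} n_a\lambda_a~\le~\Ho(s).
\]
If the faster of \access\ and \select\ takes time about $u$ and the slower takes
time about $t$, then the redundancy is $\Theta(n\RR_u(s)/t)$, up to an additive
$O(n/\lg^c n)$. The lower bound holds for each vector of frequencies, even for
a data structure designed for that vector alone. Hence the third question has a
positive answer and the second has a negative one. A separate argument answers
the first question negatively for $k\ge2$ and time $O(\lg\lg\sigma)$.

The upper bound (Section~\ref{sec:upper}) is assembled from known components.
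It applies the alphabet partitioning of Barbay et al.\ only to the rare
characters, and stores everything else in a shallow wavelet tree with very
little redundancy.

The main contribution is the lower bound. In Section~\ref{sec:erase} we erase
each memory cell with probability $q$ and measure how much information is lost.
If the redundancy is small, the loss must be almost linear in $q$. However, a
character can be found in two ways, by \access\ and by \select, so it takes two
erasures to lose it. We show that the loss therefore shrinks quadratically once
$q$ is below $1/t$. Comparing two erasure rates of order $1/t$ gives the bound.
Section~\ref{sec:lower} applies this to sequences and permutations, and
Section~\ref{sec:high} treats high-order entropy.

\section{Related work}

\paragraph{\em Wavelet trees.}
A wavelet tree~\cite{GGV03} splits the alphabet recursively. Each node stores,
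for the characters that reach it, the sequence of children they go to. A query
makes one query on each node of a root-to-leaf path. The zero-order entropies
of the node sequences, weighted by their lengths, add up to $n\Ho(s)$.
Polylogarithmic arity gives time $O(h)$~\cite{FMMN07}, and the redundancy can be
made $o(n)$~\cite{GRR08,BN15}. For bitmaps, P\u{a}tra\c{s}cu~\cite{Pat08}
reached constant time with redundancy $O(n/\lg^c n)$, and constant time requires
redundancy $n/\lg^{O(1)}n$~\cite{PV10}. Barbay et al.\ suggested that his
technique should extend to multiary wavelet trees; Lemma~\ref{lem:small}
carries this out.

\paragraph{\em Permutations.}
Munro et al.~\cite{MRRR12} store a permutation $\pi$ in
$\lg n!+O((n/t)\lg n)$ bits, for $t\le\lg n$, with $\pi()$ in constant time and
$\pi^{-1}()$ in time $O(t)$, by adding shortcuts to its cycles. With Bene\v{s}
networks they get $\lg n!+o(n)$ bits and time $O(\lg n/\lg\lg n)$ for both
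queries. Golynski et al.~\cite{GMR06} reduced sequences to permutations, and
later structures for large alphabets~\cite{GOR10,BCGNN14,BN15} build on that
reduction.

\paragraph{\em Lower bounds.}
For query times $t$ and $t'$, in a wide range of parameters,
Golynski~\cite{Gol09} proved that the redundancy is $\Omega(n\lg n/(tt'))$ for
permutations with $w=\lg n$, and $\Omega(n\lg^2\sigma/(wtt'))$ for \access\ and
\select. This is tight when one time is constant and $\lg\sigma=\Theta(w)$. We
gain a factor of $\min(t,t')\cdot w/\lg\sigma$. Grossi et al.~\cite{GOR10}
proved tradeoffs for \rank\ and \select\ under the restriction that $s$ is
stored verbatim. In any space $nw^{O(1)}$, \rank\ needs time
$\Omega(\rho)$~\cite{BN15}, by a reduction from predecessor search~\cite{PT06}.
Recent lower bounds address neighboring problems. Alekseev et
al.~\cite{AGMRS25} show that $\pi()$ alone, in $(\lg n)^{1/2-\epsilon}$ probes,
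needs redundancy $n^{\Omega(1)}$. Kempa and Kociumaka~\cite{KK26} show that
suffix array queries on binary texts in $O(n)$ bits need time
$\Omega(\lg\lg n/\lg\lg\lg n)$.

\paragraph{\em Erasure arguments.}
We take two ideas from Golynski~\cite{Gol09}. The first is to delete cells and
recover each answer from the reciprocal query. The second is that, when both
queries hit the same deleted cell, one can be named cheaply among the queries
that probe that cell. His argument prevents the two queries from hitting
different deleted cells, which limits the deletions to a fraction $1/(tt')$ of
the memory. We let this happen and bound its cost by comparing two rates.
Keeping a random subset of the cells is the cell sampling
method~\cite{PTW10,Lar12}, and giving away the most probed cells is also
standard~\cite{PV10}. Studying conditional entropy as a function of the erasure
rate is familiar in coding theory~\cite{KKMPSU17}.

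\section{Partitioning the rare characters}\label{sec:upper}

Assume, as in~\cite{BCGNN14}, that the alphabet is \emph{effective}, meaning
that $n_a\ge1$ for all $a$. Fix a constant $c\ge1$ and integers $1\le u\le t$
with $w^u\le\sqrt n$. In this section ``rare'' means $u$-rare. The other
characters are \emph{frequent}, and there are at most $w^u$ of them. We store
three kinds of sequences.
\begin{enumerate}
\item The class map $\mu[1..\sigma]$, with $\mu[a]=0$ if $a$ is frequent and
$\mu[a]=\lceil\lambda_a\rceil\in[1..\lceil\lg n\rceil]$ if $a$ is rare. The
\emph{name} of $a$ is $\hat a=\mu.\rank_{\mu[a]}(a)$, and $\sigma_\ell$ is the
number of characters in class $\ell$.
\item The top sequence $z[1..n]$, where each frequent $a$ is replaced by
$\lceil\lg n\rceil+\hat a$ and each rare $a$ by $\mu[a]$.
\item For each nonempty class $\ell\ge1$, the subsequence $s_\ell$ of the
characters of class $\ell$, written with their names.
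\end{enumerate}
A query on a frequent character is one query on $z$, plus $O(1)$ queries on
$\mu$ to translate between characters and names. For a rare $a$ of class $\ell$,
\[
 s.\rank_a(i)=s_\ell.\rank_{\hat a}(z.\rank_\ell(i)),\qquad
 s.\select_a(j)=z.\select_\ell(s_\ell.\select_{\hat a}(j)).
\]
If $z[i]=\ell\le\lceil\lg n\rceil$, then
$s[i]=\mu.\select_\ell(s_\ell.\access(z.\rank_\ell(i)))$.

\subsection{Space analysis}

The classes are coarser than those of Barbay et al. This wastes at most one bit
per rare occurrence and nothing on the frequent ones.

\begin{lemma}\label{lem:space}
It holds that
$n\Ho(z)+\sum_{\ell\ge1}|s_\ell|\lg\sigma_\ell\le
n\Ho(s)+\sum_{a\ \mathrm{rare}}n_a$. Moreover,
$\lg\sigma_\ell\le\lambda_a+1$ for every rare $a$ of class $\ell$.
\end{lemma}
\begin{proof}
Frequencies within a class $\ell\ge1$ differ by a factor less than 2. Thus
$|s_\ell|\ge\sigma_\ell n_a/2$ for each $a$ in the class, that is,
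$\lg(n/|s_\ell|)+\lg\sigma_\ell\le\lambda_a+1$. This gives the second claim. It
also bounds the contribution of each occurrence of a rare $a$ to the left side
of the first claim. An occurrence of a frequent $a$ contributes exactly
$\lambda_a$.
\end{proof}

\subsection{Concrete representation}

For $z$ and $\mu$ we use P\u{a}tra\c{s}cu's augmented B-trees. Such a tree is a
complete $\beta$-ary tree over an array of length $b$ with alphabet $\Sigma$.
Each node has a label from a set $\Phi$, determined by the array entry at a
leaf and by the labels of the children elsewhere. A query walks down from the
root, spending constant time on the labels of the children of each node. His
result~\cite[Thm.~8]{Pat08} is that, if $\beta=O(w/\lg(b+|\Phi|))$, an array
with known root label $\varphi$ can be stored in $\lg N_\varphi+2$ bits, where
$N_\varphi$ is the number of arrays with that root label. Queries take time
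$O(\log_\beta b)$, using shared tables of
$O(|\Sigma|+|\Phi|^{\beta+1}+\beta|\Phi|^\beta)$ words.

\begin{lemma}\label{lem:small}
A sequence $s'$ of length at most $n$ over $[1..\sigma']$, $\sigma'\le n$, can
be stored in $|s'|\Ho(s')+O(n/\lg^c n)+\sigma'\lg^{O(1)}n$ bits, with all three
queries in time $O(1+\lg\sigma'/\lg w)$.
\end{lemma}
\begin{proof}
Use a balanced wavelet tree of arity $\beta=\lceil\lg^{1/4}n\rceil$. It has
$O(\sigma')$ nodes and height $O(1+\lg\sigma'/\lg w)$. Let $b$ be the least
power of $\beta$ that is at least $\lg^{c+3}n$. Cut the sequence of a node, of
length $n'$, into blocks of length $b$, padding the last one.

Store each block as an augmented B-tree whose labels are the vectors of
character counts. Then $\beta\lg|\Phi|=O(\beta^2\lg b)=o(\lg n)$. So the tables
have size $n^{o(1)}$, each step of a query is a table lookup, and all three
queries take constant time within a block. As $N_\varphi$ is a multinomial
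coefficient, $\lg N_\varphi$ is at most $b$ times the entropy of the block. By
concavity, these values add up over the full blocks to at most $n'$ times the
entropy of the node. For each block we also store a pointer and the $\beta$
cumulative counts. These give the root labels and solve \access\ and \rank.

For \select\ we must find the right block. Split the occurrences of each
character into groups of $b$ consecutive ones, and keep a pointer per group. If
a group meets more than $b$ blocks, store its positions explicitly. Otherwise
store a fusion tree~\cite{FW93} on the cumulative counts of the blocks it meets;
a search among $\lg^{O(1)}n$ keys takes constant time. In both cases a group
uses $O(1)$ words per block it meets. Consecutive groups share at most one
block, so this totals $O(n'/b+1)$ words per character.

The overhead of a node is thus $O((n'/b)\beta\lg n)+\lg^{O(1)}n$ bits. Summing
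over $O(\lg n)$ levels and $O(\sigma')$ nodes gives the claim.
\end{proof}

For the sequences $s_\ell$ we use the construction
of~\cite{GMR06,GOR10,BN15}. We recall it because we need its redundancy in
explicit form.

\begin{lemma}\label{lem:large}
A sequence of length $n'$ over $[1..\sigma']$, $\sigma'\le n'\le n$, can be
stored in
$n'\lg\sigma'+O(n'(\lg\sigma')/t+n'\lg\lg(4\sigma')+n^{3/4})$ bits. The times
for \access, \rank\ and \select\ are either $(i)$ $O(t)$, $O(\rho')$, $O(1)$, or
$(ii)$ $O(1)$, $O(t+\rho')$, $O(t)$, where $\rho'=\lg(2+\lg\sigma'/\lg w)$.
\end{lemma}
\begin{proof}
The case $\sigma'=1$ is trivial. Otherwise cut the sequence into chunks of
length $\sigma'$. Bitmaps of $O(n')$ bits, holding in unary the count of each
character in each chunk, reduce every query to one chunk in constant
time~\cite{GMR06}. In a chunk, let $\pi$ list the positions sorted by character
and then by position. Then \select\ is one evaluation of $\pi$ and \access\ is
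one evaluation of $\pi^{-1}$. We store $\pi$ in variant $(i)$ and $\pi^{-1}$ in
variant $(ii)$, with $\lceil\lg\sigma'\rceil$ bits per entry.
Shortcuts~\cite{MRRR12} give the other direction in time $O(t)$, using
$O(n'+n'(\lg\sigma')/t)$ bits overall.

A $\rank_a$ query is a predecessor search in the increasing segment of $\pi$
that belongs to $a$. Let $b=\lceil\lg\sigma'\rceil$ and sample every $b$-th
entry of each segment. As triples (chunk, character, position), the samples are
keys from a universe of size $v=O(n'\sigma')$. Add dummy keys so that there are
$k=\lceil n'/b\rceil$ of them. They can be stored in $O(k\lg(v/k))=O(n'+b)$
bits so that the rank of a predecessor is found in time
$O(\lg(2+\lg(v/k)/\lg w))=O(\rho')$~\cite[App.~A]{BN15}. Two searches confine
the answer to fewer than $b$ consecutive entries.

These entries are indexed by a two-level B-tree of degree
$\lceil\sqrt b\,\rceil$, whose nodes store only the shape and branching depths
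of the Patricia trie of their keys~\cite{GORR09}. This takes $O(\lg(2b))$ bits
per entry. A blind search~\cite{FG99} ranks the query within a node after
fetching a single key from $\pi$. A node occupies $o(\lg n)$ bits, so if we
read the query in pieces of $\frac12\lg n$ bits, the search takes $O(1)$ lookups
in tables of $O(n^{3/4})$ bits. Thus \rank\ costs $O(\rho')$ time plus $O(1)$
evaluations of $\pi$.
\end{proof}

We now add up the parts. The alphabet of $z$ has size at most
$w^u+\lceil\lg n\rceil=O(\sqrt n)$, so Lemma~\ref{lem:small} stores $z$ in
$n\Ho(z)+O(n/\lg^c n)$ bits with query time $O(u)$. It stores $\mu$ in
$O(\sigma\lg\lg n+n/\lg^c n)$ bits with constant query time. At most $\sqrt n$
characters have $n_a\ge\sqrt n$, and all the others are rare and satisfy
$\lg\lambda_a\ge\lg\lg n-1$. Hence
$\sigma\lg\lg n=O(\sum_{a\ \mathrm{rare}}\lg\lambda_a+n/\lg^c n)$. The
$O(\lg n)$ sequences $s_\ell$ are stored with Lemma~\ref{lem:large}. Applying
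both claims of Lemma~\ref{lem:space} gives our upper bound.

\begin{theorem}\label{thm:upper}
Let $c$ be a constant, $1\le u\le t$ and $w^u\le\sqrt n$. A sequence $s[1..n]$
over effective alphabet $[1..\sigma]$ can be stored in
\[
 n\Ho(s)+O\Bigl(\sum_{a\ u\text{-rare}}
   n_a\Bigl(\frac{\lambda_a}{t}+\lg\lambda_a\Bigr)+\frac{n}{\lg^c n}\Bigr)
\]
bits. The times for \access, \rank\ and \select\ are either $(i)$ $O(t)$,
$O(u+\rho)$, $O(u)$, or $(ii)$ $O(u)$, $O(t+\rho)$, $O(t)$. If
$t=O(u\lg w/\lg(u\lg w))$, and in particular if $t=u$, the space is
\[
 n\Ho(s)+O(n\RR_u(s)/t+n/\lg^c n).
\]
\end{theorem}

The last bound holds because $\lambda_a>u\lg w$ for rare $a$, and $(\lg x)/x$
decreases for $x\ge e$. The choice $t=u$ is in range because $u\lg w\le w$.

With $u=1$ and any $t=\omega(1)$, the space is
$n\Ho(s)+o(n\Ho(s))+O(n/\lg^c n)$. If $\sigma=w^{O(1)}$, a large constant $u=t$
gives $n\Ho(s)+O(n/\lg^c n)$ bits and constant times. So for $w=\Theta(\lg n)$
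we retain the times of~\cite{BCGNN14,BN15}, while the additive $o(n)$ drops to
$O(n/\lg^c n)$ and only the rare characters pay a fraction of their entropy.

\begin{example}
Let $\sigma=\Theta(\sqrt n)$. If $n_a=\Theta(n/a^2)$, the $u$-rare characters
occur $O(n/w^{u/2})$ times in total. Taking $u=t=\lceil 2c+2\rceil$ gives
constant-time \access\ and \select\ in $n\Ho(s)+O(n/\lg^c n)$ bits. If instead
$n_a=\Theta(n/(a\lg n))$, then $\RR_u(s)=\Theta(\lg n)$ whenever
$w^u\le n^{1/4}$. In this case Corollary~\ref{cor:match} will show that constant
time costs $\Omega(n\lg n)$ bits of redundancy.
\end{example}

\section{Erasing memory cells}\label{sec:erase}

We work in the cell probe model. Each input $s$ from a finite family $\FF$ is
stored in a memory $x=x(s)$ of $M$ cells of $w$ bits, with addresses of $O(w)$
bits. Distinct inputs have distinct memories, which is automatic if \access\ is
supported. Queries are deterministic and adaptive, and only probes are counted.
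The space is $Mw$, so it is the worst case over $\FF$. We put
\[
 r=Mw-\lg|\FF|~\ge~0 .
\]

Let $s$ be uniform in $\FF$, and let $H$ denote Shannon entropy. For a set $D$
of cells, the \emph{view} $V(D)$ consists of $D$ and the contents $x_{\bar D}$
of the other cells. Let $D_q$ contain each cell with probability $q$,
independently of the other cells and of $s$, and write $V_q=V(D_q)$. Given a
function $y$ of the input, the information about $y$ lost at rate $q$ is
\[
 g(q)=H(y\mid V_q).
\]

\subsection{Small redundancy makes the loss linear}

The first lemma is proved by the usual argument for Han's
inequality~\cite{Han78}.

\begin{lemma}\label{lem:linear}
For every function $y$ of the input and all $\theta,q\in[0,1]$, we have
$g(\theta q)\ge\theta g(q)-r$. In particular, $g(q)\ge qH(y)-r$.
\end{lemma}
\begin{proof}
The erased cells hold $qMw$ bits in expectation, and together with the view
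they determine $s$. The visible cells hold $(1-q)Mw$ bits in expectation, while
$H(s)=Mw-r$. So, for every $q$,
\begin{equation}\label{eq:total}
 qMw-r~\le~H(s\mid V_q)~\le~qMw .
\end{equation}
For fixed sets $D'\subseteq D$, the chain rule gives
\[
 H(s\mid y,x_{\bar D'})
 =\sum_{d\in D'}H(x_d\mid y,x_{<d},x_{\bar D'})
 \le\sum_{d\in D'}H(x_d\mid y,x_{<d},x_{\bar D}),
\]
where $x_{<d}$ is the content of all the cells with address below $d$. The last
sum, taken over all of $D$, equals $H(s\mid y,x_{\bar D})$. Now take $D=D_q$,
and let $D'$ keep each cell of $D$ independently with probability $\theta$.
Averaging gives $H(s\mid y,V_{\theta q})\le\theta H(s\mid y,V_q)$. Since
$g(q)=H(s\mid V_q)-H(s\mid y,V_q)$, Eq.~(\ref{eq:total}) yields
\[
 g(\theta q)~\ge~\theta qMw-r-\theta H(s\mid y,V_q)~\ge~\theta g(q)-r .
\]
The second claim follows because $g(1)=H(y)$.
\end{proof}

\subsection{Two ways to find an item make the loss quadratic}

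A set of cells \emph{certifies} a statement about $s$ if the statement is true
of every input whose memory agrees with $x(s)$ on those cells. For instance,
the cells that a query probes certify its answer. Likewise, the cells it probes
before first reaching a cell $d$ certify that it probes $d$.

Let $y=(y_1,\dots,y_n)$ be a function of the input. We call the $y_i$
\emph{items}, and we allow them to take a blank value $\bot$. Assume that at
most $\nu$ items are nonblank in any input, where $1\le\nu\le n$. We need three
conditions, with parameters $t_1,t_2\ge1$ and $K\ge n$.
\begin{description}
\item[(A)] For each $i$, some algorithm computes $y_i$ with at most $t_1$ probes.
\item[(B)] Each input has an associated set of at most $K$ \emph{links}. A link
is a pair $(d,a)$ of a cell and a value.
\item[(C)] Whenever $y_i=a\ne\bot$, some set $B$ of at most $t_2$ cells
certifies that $y_i=a$. Moreover, for each $d\in B$ that the algorithm for
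$y_i$ probes, some set $B_d$ of at most $t_2$ cells, with $d\notin B_d$,
certifies that $(d,a)$ is a link.
\end{description}
The set $B$ is the second way to find the item. The links handle the cells that
the two ways share.

\begin{lemma}\label{lem:main}
Assume (A)--(C), and let $T=t_1+t_2$ and $U=\min(t_1,t_2)$. Then
\[
 r~\ge~\frac{H(y)}{18\,T}-O\Bigl(\frac{U\nu}{T}\lg\frac{wTK}{\nu}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $q=1/(2T)$ and $p=q/4$, and note that $(1-q)^T\ge1/2$. We will show that
\begin{equation}\label{eq:quad}
 g(p)\le\frac{g(q)}{8}+\varepsilon,\qquad\text{where }
 \varepsilon=O\Bigl(\frac{U\nu}{T}\lg\frac{wTK}{\nu}\Bigr).
\end{equation}
This suffices. Lemma~\ref{lem:linear} gives $g(p)\ge g(q)/4-r$, so
$g(q)\le8(r+\varepsilon)$. It also gives $g(q)\ge qH(y)-r$, and therefore
$9r\ge qH(y)-8\varepsilon$.

\smallskip\noindent\emph{Heavy cells.}
Let $\kappa=wTK/\nu$. A cell is \emph{heavy} for an input if it belongs to more
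than $\kappa$ links. There are at most $\nu/(wT)$ heavy cells, so the list $Z$
of their addresses and contents has entropy $H(Z)=O(\nu/T)$. A cell is
\emph{missing} if it is in $D_p$ and is not heavy. An input is
\emph{consistent} if, with the same set $D_p$, it produces the same $Z$ and
$V_p$ as $s$. Any statement certified by a set without missing cells holds for
all consistent inputs.

\smallskip\noindent\emph{A predictor.}
For each $i$ we define nonnegative weights $P_i(a)$, of sum at most 1, that
depend only on $Z$, $V_p$ and $y_{<i}$. By the chain rule and Gibbs' inequality,
\begin{equation}\label{eq:gibbs}
 g(p)~\le~H(Z)+\sum_{i=1}^n\Ex\lg\frac1{P_i(y_i)} .
\end{equation}
Let $Q_i(a\mid y_{<i},V)$ be the true conditional probability that $y_i=a$,
given $y_{<i}$ and given that the view at the \emph{higher} rate $q$ is $V$. Let
$D'$ be an independent random set of cells with rate $(q-p)/(1-p)\le q$, so that
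$D_p\cup D'$ is distributed as $D_q$. Define
\[
 \bar Q_i(a)=\Ex_{D'}\,Q_i\bigl(a\mid y_{<i},V(D_p\cup D')\bigr).
\]
This distribution depends only on $V_p$ and $y_{<i}$.

If all consistent inputs have the same $i$-th item, $P_i$ gives it weight 1.
Otherwise the algorithm in (A) must reach a missing cell. The first such cell
$d$ is determined by $Z$ and $V_p$. Let $\Lambda$ be the set of values $a$ such
that $(d,a)$ is a link of every consistent input. Since $s$ is consistent and
$d$ is not heavy, $|\Lambda|\le\kappa$. With $\eta=\nu/(4Tn)$, set
\[
 P_i(a)=(1-2\eta)\,[a=\bot]+\frac{\eta}{\kappa}\,[a\in\Lambda]+\eta\,\bar Q_i(a).
\]
We call $\lg(1/P_i(y_i))$ the \emph{cost} of item $i$. A blank item costs at
most $\lg\frac1{1-2\eta}\le4\eta$, so the blank items cost at most $\nu/T$ in
total.

\smallskip\noindent\emph{The cost of a nonblank item.}
Fix $s$ and $i$ with $y_i=a\ne\bot$, so that only the erasures are random. Fix
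the sets in (C), and put $B_d=B$ for $d\notin B$. Given a set $D$, consider the
following \emph{scan}, which ignores heavy cells. It inspects the cells probed
by the algorithm for $y_i$, in order, until it finds a cell $d\in D$. It then
inspects the cells of $B_d$ not yet inspected, by increasing address, until it
finds a second cell $d'\in D$. At most $T$ cells are inspected. For $D=D_p$
there are three cases.
\begin{enumerate}
\item The scan finds no cell, or it finds only a cell $d\notin B$. Then either
the probed cells or the set $B$ contain no missing cell, and they certify
$y_i=a$. The cost is 0.
\item The scan finds only a cell $d\in B$. Then $B_d$ has no missing cell, so
$(d,a)$ is a link of every consistent input, and the cost is at most
$\lg(\kappa/\eta)$. At most $U$ probed cells are in $B$, so this case has
probability at most $pU$.
\item The scan finds two cells. The cost is at most
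$\lg(1/\eta)+\lg(1/\bar Q_i(a))$. This case has probability at most
$pt_1\cdot pt_2\le pU$.
\end{enumerate}

\noindent\emph{Comparing the two rates.}
It remains to bound the term $\lg(1/\bar Q_i(a))$ in case 3. For our fixed $s$
and $i$, let
\[
 L(D)=\lg\frac{1}{Q_i(a\mid y_{<i},V(D))}~\ge~0 .
\]
Consider one possible run of the scan that finds two cells $d,d'$, and let $F$
be the set of cells it inspects. The scan follows this run exactly when
$D\cap F=\{d,d'\}$. Call this event $J_p$ when $D=D_p$, and $J_q$ when $D=D_q$.
Then
\begin{equation}\label{eq:ratio}
 \Pr[J_p]~\le~p^2~=~\frac{q^2}{16}~\le~\frac{q^2(1-q)^{|F|-2}}{8}
 ~=~\frac{\Pr[J_q]}{8}.
\end{equation}
The set $D'$ avoids $F$ with probability at least $1/2$. Restricting the average
in $\bar Q_i$ to this event and applying Jensen's inequality, we get
\[
 \lg\frac1{\bar Q_i(a)}~\le~
 1+\Ex_{D'}\bigl[L(D_p\cup D')\bigm| D'\cap F=\emptyset\bigr].
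\]
Given $J_p$ and $D'\cap F=\emptyset$, the set $D_p\cup D'$ meets $F$ in
$\{d,d'\}$ and contains each cell outside $F$ independently with probability
$q$. This is the distribution of $D_q$ given $J_q$. With Eq.~(\ref{eq:ratio}),
\[
 \Ex\Bigl[\mathbf 1_{J_p}\lg\frac1{\bar Q_i(a)}\Bigr]
 ~\le~\Pr[J_p]\bigl(1+\Ex[L(D_q)\mid J_q]\bigr)
 ~\le~\Pr[J_p]+\frac18\,\Ex\bigl[\mathbf 1_{J_q}L(D_q)\bigr].
\]
Different runs give disjoint events, and $L\ge0$. Summing over the runs and
adding the other terms of cases 2 and 3, the expected cost of the item is at
most
\[
 \frac18\,\Ex[L(D_q)]+pU\lg\frac{2\kappa}{\eta^2}.
\]

Finally, we sum over the nonblank items and average over $s$. The terms
$\Ex[L(D_q)]$ add up to at most
$\sum_i\Ex\lg(1/Q_i(y_i\mid y_{<i},V_q))=\sum_iH(y_i\mid y_{<i},V_q)=g(q)$.
Thus Eq.~(\ref{eq:gibbs}) gives
$g(p)\le g(q)/8+O(\nu/T)+\nu pU\lg(2\kappa/\eta^2)$. Since
$2\kappa/\eta^2\le32(wTK/\nu)^3$, this proves Eq.~(\ref{eq:quad}).
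\end{proof}

\section{Lower bounds for sequences}\label{sec:lower}

Fix positive integers $n_1,\dots,n_\sigma$ with sum $n$, and let $\FF$ be the
family of all sequences with these frequencies. The data structure may depend
arbitrarily on the frequencies.

\begin{theorem}\label{thm:lower}
Suppose a data structure for $\FF$ supports \access\ in $t_1\ge1$ probes, and
either \select\ or \rank\ in $t'\ge1$ probes. Let $u=\min(t_1,t')$ and
$t=\max(t_1,t')$. Then, for every nonempty set $A$ of characters, with
$\nu=\sum_{a\in A}n_a$, its size in bits is at least
\[
 \lg\binom{n}{n_1,\dots,n_\sigma}+\frac1{72\,t}\sum_{a\in A}n_a\lambda_a
 -O\Bigl(\frac{u\nu}{t}\lg\frac{wtn}{\nu}\Bigr).
\]
\end{theorem}
\begin{proof}
Let $y_i=s[i]$ if $s[i]\in A$, and $y_i=\bot$ otherwise. Query \access\ gives
(A). By symmetry $y$ is uniform over its possible values. Using
$n!/(n-\nu)!\ge(n!)^{\nu/n}\ge(n/e)^\nu$ and $n_a!\le n_a^{n_a}$, we get
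\begin{equation}\label{eq:Hy}
 H(y)=\lg\frac{n!}{(n-\nu)!\prod_{a\in A}n_a!}
 ~\ge~\sum_{a\in A}n_a\lambda_a-\nu\lg e .
\end{equation}

Suppose first that \select\ is supported. Let $(d,a)$ be a link if some query
$\select_a(j)$ with $1\le j\le n_a$ probes $d$. There are at most $nt'$ links.
If $y_i=a$, let $B$ be the set of cells probed by the $\select_a$ query whose
answer is $i$. Let $B_d$ be the set of cells that this query probes before it
first reaches $d$. These sets satisfy (C).

Suppose now that \rank\ is supported. Build a balanced binary tree of intervals,
with root $[1..n]$ and the single positions as leaves. For a non-root interval
$I=[j..j']$, let $W_a(I)$ be the set of cells probed by $\rank_a(j-1)$ and
$\rank_a(j')$. For the root, let $W_a(I)=\emptyset$. If $a$ occurs in $s[I]$,
then $W_a(I)$ certifies that it does; for the root this holds because $a$ occurs
in every sequence of $\FF$. Let $(d,a)$ be a link if $d\in W_a(I')$ for some
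child $I'$ of an interval in which $a$ occurs. On each level there are at most
$n$ pairs of an interval and a character occurring in it. Hence there are at
most $4t'n\lceil\lg n\rceil$ links.

If $y_i=a$, take $B=W_a([i..i])$, which certifies $y_i=a$. Given $d\in B$, climb
from the leaf $i$ to the first interval $I$ with $d\notin W_a(I)$. It exists
because the root qualifies. The child $I'$ we came from has $d\in W_a(I')$, so
one of its two \rank\ queries probes $d$. Let $B_d$ consist of $W_a(I)$ and the
cells this query probes before it first reaches $d$. Then $d\notin B_d$ and
$|B_d|\le3t'$. The set $B_d$ certifies both that $a$ occurs in $I$ and that
$d\in W_a(I')$, so it certifies that $(d,a)$ is a link.

In both cases Lemma~\ref{lem:main} applies with $t_2=3t'$ and
$K=4t'n\lceil\lg n\rceil$. Then $t\le T\le4t$ and $U\le3u$. The claim follows
from Eq.~(\ref{eq:Hy}), since the error term absorbs $\nu(\lg e)/t$.
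\end{proof}

\subsection{Optimality for all frequencies}

\begin{corollary}\label{cor:match}
For every constant $c$ there is a constant $C$ with the following property. In
the setting of Theorem~\ref{thm:lower}, if $t\le u\lg w$ and
$w^{Cu}\le\sqrt n$, then the size of the data structure in bits is at least
\[
 n\Ho(s)+\frac{n\RR_{Cu}(s)}{144\,t}-O\Bigl(\frac{n}{\lg^c n}\Bigr).
\]
\end{corollary}
\begin{proof}
Let $A$ be the set of $Cu$-rare characters, and let $\nu$ be their total
frequency. At most $\sqrt n$ characters lie outside $A$. From $n!\ge(n/e)^n$ and
$n_a!\le e\sqrt{n_a}\,(n_a/e)^{n_a}$ we obtain
\[
 \lg|\FF|~\ge~n\Ho(s)-\sum_a\lg(e\sqrt{n_a})~\ge~n\Ho(s)-2\nu-O(\sqrt n\lg n).
\]
If $\nu<n/w^{c+1}$, then $n\RR_{Cu}(s)\le\nu\lg n\le n/w^c$, and the trivial
space bound $\lg|\FF|$ suffices. Otherwise, as $t\le u\lg w\le w$, we have
$\lg(wtn/\nu)\le(c+3)\lg w$. The error term of Theorem~\ref{thm:lower} and the
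loss $2\nu$ are then both $O(u\nu(\lg w)/t)$, with a constant that depends only
on $c$. On the other hand, $n\RR_{Cu}(s)\ge Cu\nu\lg w$. For large $C$, the two
losses together are at most half of $n\RR_{Cu}(s)/(72t)$.
\end{proof}

Compare this with Theorem~\ref{thm:upper} for parameters $Cu$ and $Ct$, in the
range of Table~\ref{tab:bounds}. Whatever the frequencies, our structure is
within a constant factor of any competitor in the two query times and in the
redundancy, apart from two additive terms. These are $O(n/\lg^c n)$ in space and
$O(\rho)$ in the time for \rank. In the worst case over all sequences, the
second is necessary~\cite{BN15}, and a term of the first form is necessary for
constant time~\cite{PV10}.

\subsection{Application to succinct sequences and permutations}

Call a sequence \emph{balanced} if it has a fixed frequency vector with all
$n_a\in\{\lfloor n/\sigma\rfloor,\lceil n/\sigma\rceil\}$. Then
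$\lambda_a\ge\lg\sigma-1$, and $\lg|\FF|\ge n\lg\sigma-3n$ by
Eq.~(\ref{eq:Hy}). Taking $A=[1..\sigma]$ in Theorem~\ref{thm:lower}, any
structure of $n\lg\sigma+r'$ bits satisfies
\begin{equation}\label{eq:plain}
 r'+3n~\ge~\frac{n}{72\,t}\bigl(\lg\sigma-O(u\lg(wt))\bigr).
\end{equation}

\begin{corollary}\label{cor:wavelet}
Consider a representation of all sequences of length $n$ over $[1..\sigma]$ that
supports \access\ and one of \rank\ and \select, both in $t$ probes. If it uses
$n\lg\sigma+O(n\lg w)$ bits, then $t=\Omega(\lg\sigma/\lg w)$. If $t=O(1)$ and
$\lg\sigma=\omega(\lg w)$, then it uses $(1+\Omega(1))\,n\lg\sigma$ bits.
\end{corollary}
\begin{proof}
We may assume $t\le w$. Since $u\le t$, Eq.~(\ref{eq:plain}) gives
$r'\ge n(\lg\sigma)/(72t)-O(n\lg w)$, and both claims follow.
\end{proof}

Thus space $n\Ho(s)+o(n)$ forces the query time of multiary wavelet trees, which
answers the second question of Barbay et al. The corollary also shows that the
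$\omega(1)$ times in~\cite{BN15} cannot be made constant for any
$\sigma=w^{\omega(1)}$. Golynski's bound gave this only for
$\lg\sigma=\Theta(w)$. We can go further and list all the optimal combinations
of the three query times.

\begin{corollary}\label{cor:three}
Let $w=\Theta(\lg n)$, $\sigma\ge4$ and $1\le\tau\le\lg\sigma/\lg\lg\sigma$.
Within $n\lg\sigma+O(n(\lg\sigma)/\tau)$ bits, each of the triples
\[
 (\tau,\ \rho,\ 1),\qquad(1,\ \tau+\rho,\ \tau),\qquad(h,\ h,\ h)
\]
of times for $(\access,\rank,\select)$ is achievable up to constant factors.
Conversely, for every representation of that size there is one of these triples
that bounds all its three times from below, up to constant factors.
\end{corollary}
\begin{proof}
The upper bounds are Lemma~\ref{lem:large} and the multiary wavelet
tree~\cite{GRR08,BN15}. For the converse, recall that \rank\ always takes time
$\Omega(\rho)$~\cite{BN15}. By Eq.~(\ref{eq:plain}) there is a constant
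$\delta>0$ such that, for each of the pairs $(\access,\rank)$ and
$(\access,\select)$, either the larger time is at least $\delta\tau$ or both
times are at least $\delta h$. If \access\ takes time at least $\delta\tau$, the
first triple applies. If both \rank\ and \select\ do, the second applies.
Otherwise some pair has both times below $\delta\tau$. Both are then at least
$\delta h$, and so $h<\tau$. The remaining query takes time at least
$\min(\delta\tau,\delta h)=\delta h$, and the third triple applies.
\end{proof}

A permutation is a sequence with $\sigma=n$ and all $n_a=1$. Here $\pi()$ is
\access\ and $\pi^{-1}()$ is \select, so Theorem~\ref{thm:lower} applies
directly.

\begin{corollary}\label{cor:perm}
A representation of permutations of $[1..n]$ that supports one of $\pi()$ and
$\pi^{-1}()$ in $u$ probes, and the other in $t\ge u$ probes, uses at least
$\lg n!+\frac{n}{72t}\bigl(\lg n-O(u\lg(wt))\bigr)$ bits.
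\end{corollary}

Let $w=\Theta(\lg n)$ and $t\le\lg n$. The redundancy is then
$\Omega((n/t)\lg n)$ as long as $u\le\delta\lg n/\lg\lg n$, for a small constant
$\delta$. The shortcut method~\cite{MRRR12} attains this already with $u=O(1)$.
So slowing down the faster query saves nothing until its time reaches
$\Theta(\lg n/\lg\lg n)$, where Bene\v{s} networks bring the redundancy down to
$o(n)$. That time is optimal even with $O(n\lg\lg n)$ bits of redundancy. For
redundancy $\Theta(n)$, the product bound gave only $t=\Omega(\sqrt{\lg n})$.

\subsection{Application to average query times}

The structure of Barbay et al.\ is also analyzed for queries that follow the
character frequencies. On balanced sequences, averaging does not change the
tradeoff.

\begin{corollary}\label{cor:avg}
Let $s$ be a uniformly random balanced sequence and $i$ a uniformly random
position. Suppose that $\access(i)$ and the \select\ query with answer $i$ each
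make at most $t$ probes in expectation, for an integer
$1\le t\le\delta\lg\sigma/\lg w$ and a small enough constant $\delta$. Then the
structure uses $n\lg\sigma+\Omega(n(\lg\sigma)/t)$ bits.
\end{corollary}
\begin{proof}
Call $i$ \emph{fast} if both queries make at most $4t$ probes. Let $y_i=s[i]$ if
$i$ is fast, and $y_i=\bot$ otherwise. By Markov's inequality at most $n/2$
items are blank in expectation. Hence $H(s\mid y)\le\frac n2\lg\sigma$ and
$H(y)\ge\frac n2\lg\sigma-3n$.

Append to the memory, in separate cells, two copies of the bitmap of fast
positions. This adds $O(n)$ bits. For (A), read bit $i$ of the first copy, and
run $\access(i)$ if it is set. Let $(d,a)$ be a link if some $\select_a$ query
reaches $d$ within its first $4t$ probes. For (C), let $B$ consist of the cells
of the \select\ query and the cell holding bit $i$ of the second copy. The
algorithm in (A) never probes that last cell, so the sets $B_d$ can be chosen as
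in Theorem~\ref{thm:lower}. Apply Lemma~\ref{lem:main} with $t_1=t_2=4t+1$,
$K=4tn$ and $\nu=n$. The space is at least
$n\lg\sigma+\Omega(n(\lg\sigma)/t)-O(n\lg w)$, and the last term is absorbed
when $\delta$ is small.
\end{proof}

\section{High-order entropy}\label{sec:high}

The $k$-th order entropy is defined by $n\Hk(s)=\sum_v|s_v|\Ho(s_v)$, where $v$
ranges over the strings of length $k$ and $s_v$ lists the characters that follow
the occurrences of $v$. For $k=o(\log_\sigma n)$, time $O(\lg\lg\sigma)$ is
achievable within $n\Hk(s)+o(n\lg\sigma)$ bits~\cite{GOR10,BN15}. We show that
this redundancy cannot be compressed. In our hard sequences each piece of
information can be recovered from many different \select\ queries, much as in a
locally decodable code~\cite{KT00}.

\begin{theorem}\label{thm:high}
Let $\ell$ be a large enough integer, let $\sigma=\ell2^\ell$, and let $n$ be a
multiple of $\ell^32^\ell$. There is a family of sequences $s[1..n]$ over an
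alphabet of size $\sigma$, all with $\Hk(s)\le2$ for every $k\ge2$, with the
following property. For $\lg\ell\le t\le\ell/\lg w$, any representation that
determines the sequence and supports \select\ in $t$ probes uses
$2n+\Omega(n(\lg\lg\sigma)/t)$ bits.
\end{theorem}
\begin{proof}
Let $\mathbb F$ be the field with $2^\ell$ elements, and fix distinct
$\xi_1,\dots,\xi_\ell\in\mathbb F$. The alphabet is $[1..\ell]\times\mathbb F$.
A \emph{point} $(\alpha,\beta)\in\mathbb F^2$ is written as the \emph{block}
\[
 (1,\alpha+\beta\xi_1)\ (2,\alpha+\beta\xi_2)\ \cdots\ (\ell,\alpha+\beta\xi_\ell).
\]
Any two characters of a block determine its point. Let $\FF$ consist of all
concatenations of $N=n/\ell$ blocks, so that $\lg|\FF|=2n$. A context of length
$k\ge2$ determines the first component of the next character. If that component
is at least 3, it determines the whole character. Otherwise there are at most
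$2^\ell$ choices. Hence $n\Hk(s)\le2N\ell=2n$.

Divide the blocks into \emph{groups} of $b=\ell^22^\ell$ consecutive ones, and
let $y$ list the multiset of points of each group. Given $y$, each group has at
most $b!$ orderings, so $H(y)\ge2n-N\lg b=N(\ell-2\lg\ell)$. Let
$q=(\lg\ell)/(4t)\le1/4$. We claim that
\begin{equation}\label{eq:high}
 g(q)=O(N\lg w).
\end{equation}
Since $q\ell\ge\frac14\lg\ell\lg w$, Lemma~\ref{lem:linear} then gives
$r\ge qH(y)-g(q)\ge qn/2$ for large $\ell$, which is the theorem.

To prove Eq.~(\ref{eq:high}) we encode $y$ for a decoder who knows $V_q$. First
we send the number of occurrences of each character in each group, in
$(N/b)\,\sigma\lceil\lg(b+1)\rceil=O(N)$ bits. The decoder now knows the $n$
valid \select\ queries and the group containing the answer to each. Next we send
the addresses and contents of the cells probed by more than $\kappa=wt\ell$ of
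these queries. There are at most $N/w$ such cells, so this takes $O(N)$ bits.
Call the other cells of $D_q$ missing.

The decoder runs each valid query until it finishes or gets stuck at a missing
cell. It sorts the queries into \emph{bins}: the finished ones by the block of
their answer, and the others by the cell where they got stuck. Each bin has at
most $\kappa$ queries, so at most $n\kappa$ pairs of queries share a bin. A
block is \emph{good} if two of the $\ell$ queries whose answers lie in it share
a bin. We choose one such pair for each good block and send the set of chosen
pairs. The number of possible sets is at most
$\sum_{j\le N}\binom{n\kappa}{j}\le(e\ell\kappa)^N$, so this takes $O(N\lg w)$
bits, as $t\le\ell\le w$. Each pair reveals two characters of a block, hence its
point, and also its group. Finally, we mark the other blocks in a bitmap of $N$
bits and send their points, with $2\ell$ bits each. This determines $y$.

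It remains to show that a block fails to be good with probability $O(1/\ell)$.
Fix $s$ and a block. Run its $\ell$ queries in order, revealing whether a cell
is missing only when the cell is first probed. Call a query \emph{quiet} if it
reveals no new missing cell. Whatever happened before, a query is quiet with
probability at least $(1-q)^t\ge4^{-qt}=\ell^{-1/2}$. A quiet query either
finishes or gets stuck where an earlier query of the block did. Hence two quiet
queries make the block good. The probability that the first half or the second
half of the queries contains no quiet one is at most
$2(1-\ell^{-1/2})^{\lfloor\ell/2\rfloor}=O(1/\ell)$. So the expected length of
the encoding is $O(N\lg w)$.
\end{proof}

For instance, let $\ell$ be a power of two, $n=2^{\ell^2}$ and
$w=\Theta(\lg n)$. Then $\log_\sigma n=\Theta(\sqrt{\lg n})$, so the usual range
$k=o(\log_\sigma n)$ includes $k=2$. Time $O(\lg\lg\sigma)$ for \select\
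requires $(2+\Omega(1))n$ bits, whereas $n\Hk(s)+o(n)(\Hk(s)+1)\le2n+o(n)$.
Restricting attention to effective alphabets does not help, since a bitmap of
$O(\sigma)=o(n)$ bits maps to the effective alphabet in constant time.

\section{Conclusions and future work}

The price of fast queries on a zero-order compressed sequence is a fraction
$\Theta(1/t)$ of the entropy of its rare characters. The slower query sets the
fraction, and the faster one decides which characters count as rare. Alphabet
partitioning achieves this for all frequencies, and no other method does better.
Lemma~\ref{lem:main} does not mention sequences, and it may apply to other
structures that answer queries in two directions.

Our results leave the following cases open.
\begin{enumerate}
\item The bounds match up to an additive $O(n/\lg^c n)$. They do not determine
the optimal redundancy when it is smaller than this.
\item When $t$ is much larger than $u$, the terms $n_a\lg\lambda_a$ dominate in
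Theorem~\ref{thm:upper}, and we have no matching lower bound. For balanced
sequences this happens when $t>\lg\sigma/\lg\lg\sigma$.
\item Theorem~\ref{thm:high} excludes space $n\Hk(s)+o(n)(\Hk(s)+1)$ for
$k\ge2$ and time $O(\lg\lg\sigma)$. It does not exclude that space for $k=1$ or
for larger query times.
\end{enumerate}

\end{document}
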